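# Exact Error Exponents for Multivariate Mean Estimation with Direct and Relayed Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal large deviations exponent for estimating the mean of a random vector whose variance is at most $\sigma^2$ in every direction. In every dimension and every norm, the exponent at accuracy $\epsilon$ is $\frac12\log(1+\epsilon^2/\sigma^2)$, and one reweighted sample mean attains it for all $\epsilon$ simultaneously. For the Euclidean norm, this remains true whenever the effective dimension is sublinear in the sample size. We then treat Euclidean estimation when the samples reach the estimator only through a causal relay and a discrete memoryless channel. With no restriction on the mean, the optimal exponent is exactly the minimum of the above expression and the zero-rate exponent of the channel. The analogous statement holds for sub-Gaussian vectors.

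## I. Introduction

Let $X_1,\dots,X_n$ be independent copies of a random vector $X\in\mathbb R^d$ with unknown distribution $P_X$ and mean $\theta^*$. We ask how quickly the probability of missing $\theta^*$ by more than a fixed amount $\epsilon$ can be driven to zero. There are two observation models:

- **Direct observations.** The estimate $\hat\theta_n$ is a function of $X_1,\dots,X_n$.
- **Relayed observations**, introduced by Ling, Yang and Scarlett [1]. At time $i$, a *teacher* who has seen $X_1,\dots,X_{i-1}$ feeds a symbol $W_i$ into a discrete memoryless channel (DMC) $P_{Z|W}$. A *student* computes $\hat\theta_n$ from the outputs $Z_1,\dots,Z_n$.

The error is measured in a norm $\|\cdot\|$ with dual unit ball $B^*$, and $|\cdot|$ denotes the Euclidean norm. We consider two classes of sources, neither of which restricts the mean:

- The *finite-variance class* $\mathcal P_{\rm var}$ requires $\operatorname{Var}\langle u,X\rangle\le\sigma^2$ for all $u\in B^*$. For the Euclidean norm, this means $\operatorname{Cov}(X)\preceq\sigma^2I$.
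- The *sub-Gaussian class* $\mathcal P_{\rm sg}$ requires $\mathbb E\,e^{\langle u,X-\theta^*\rangle}\le e^{\sigma^2|u|^2/2}$ for all $u\in\mathbb R^d$.

An exponent $E$ is *achievable* over a class $\mathcal P$ if some sequence of strategies satisfies
$$\inf_{P_X\in\mathcal P}\ \liminf_{n\to\infty}\,-\frac1n\log\mathbb P\big(\|\hat\theta_n-\theta^*\|>\epsilon\big)\ge E.\tag{1}$$
The supremum of achievable exponents is denoted by $E^{\rm src}_\epsilon$ for direct observations and by $E^*$ for relayed observations. The bound $\sigma$ and the channel are known.

### A. Related work

**Heavy-tailed mean estimation.** Most results concern failure probabilities $\delta$ with $\log(1/\delta)=o(n)$. For $d=1$, Catoni [2] and Lee and Valiant [3] matched the Gaussian error up to a factor $1+o(1)$. In $\mathbb R^d$, Lugosi and Mendelson [4] matched it up to a constant factor, and Hopkins [5] did so in polynomial time. Gupta, Hopkins and Price [6] improved the constant, and pointed out that the regime $\log(1/\delta)=\Theta(n)$ was open. Rubtsov [7] recently obtained the Gaussian constant, without knowledge of $\sigma$, when $d\ll\log(1/\delta)\ll n$.

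Definition (1) concerns the regime $\log(1/\delta)=\Theta(n)$, in which the answer is no longer Gaussian. For $d=1$, the exponent $\frac12\log(1+\epsilon^2/\sigma^2)$ follows from the work of Degenne and Mathieu [8]; see also [9] for scalar moment classes. To our knowledge, the Euclidean exponent was not known for any $d\ge2$ and any $\epsilon>0$.

The estimators above are tuned to the confidence level. Devroye et al. [10] showed that tuning is unavoidable when nothing is known about the variance. When the variance is known, they removed the tuning at the price of a larger constant.

**Teaching and learning.** The relayed model descends from the problem of relaying one bit [11]–[13]. For scalar Bernoulli and sub-Gaussian sources, [1] achieves $\min\{E^{\rm src}_\epsilon,E^{\rm chan}(0)\}$, where $E^{\rm chan}(0)$ is the zero-rate exponent of the channel. For scalar finite-variance sources, it uses the median of means and obtains the source term $\epsilon^2/(64\sigma^2)$. Euclidean error for vector sources, and protocols that do not know $\epsilon$, are among the open problems listed there.

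**Techniques.** Several of our ingredients are borrowed.

- Our estimator is a continuous-time form of the filter from robust statistics [14], [15], with a new stopping rule and analysis.
- We use a variant of empirical likelihood [16], as [8] does. We control it with the volume argument for universal portfolios [17] and with PAC-Bayesian smoothing [18].
- Lemma 4 uses the integral representation behind the moment bounds on relative entropy in [19]. Its use in Lemma 17 parallels known order properties of the Karcher mean of matrices [20], [21].
- The block structure of our protocol comes from [1], [13]. Weighting blocks by their reliability goes back to Forney [22].

### B. Discussion of existing approaches

Testing pairs of candidate means, as in [1], or estimating each direction separately, controls the *diameter* of the set of surviving candidates. The estimation error is instead the *radius* of this set. On the line the radius is half the diameter, but in Euclidean space Jung's theorem allows a further factor $\sqrt{2d/(d+1)}$. This route therefore yields only the exponent $\frac12\log\big(1+\frac{d+1}{2d}\frac{\epsilon^2}{\sigma^2}\big)$. Removing the loss requires comparing many candidates at once. The table compares the source exponents.

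| $\epsilon/\sigma$ | 0.25 | 0.5 | 1 | 2 |
|---|---|---|---|---|
| Median of means as in [1], $d=1$ | 0.001 | 0.004 | 0.016 | 0.063 |
| Pairwise tests, $d\to\infty$ | 0.015 | 0.059 | 0.203 | 0.549 |
| Optimal value, every $d$ | 0.030 | 0.112 | 0.347 | 0.805 |

### C. Summary of results

- In Section III, we construct an estimator, depending only on $\sigma$ and the norm, that satisfies
$$\mathbb E\big(1+\|\hat\theta_n-\theta^*\|^2/\sigma^2\big)^{n/2}\le e\,(n+1)^{d(d+3)/2}$$
on all of $\mathcal P_{\rm var}$. Together with a two-point converse, this gives $E^{\rm src}_\epsilon=\frac12\log(1+\epsilon^2/\sigma^2)$.
- In Section IV, we prove that $E^*=\min\{E^{\rm src}_\epsilon,E^{\rm chan}(0)\}$ under Euclidean error, for both classes and for every dimension, accuracy and DMC. For sub-Gaussian sources, the protocol does not need $\epsilon$ when $E^{\rm chan}(0)<\infty$.
- In Section V, we discuss other norms and bounded means in the relayed model. We also give a polynomial-time version of the direct estimator for a given $\epsilon$.

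## II. Preliminaries

Logarithms are natural. By scaling, we take $\sigma=1$ in all definitions and proofs, and we write
$$J(\epsilon)=\tfrac12\log(1+\epsilon^2).$$
For $q\in[0,\infty)^n$ and $p\in(0,\infty)^n$, let $D(q\|p)=\sum_iq_i\log(q_i/p_i)$. If $q$ is a probability vector, Jensen's inequality gives $D(q\|p)\ge-\log\sum_ip_i$. The uniform probability vector is $\bar q$, and $e_0$ is the first coordinate vector.

### A. Certificates and evidence functions

Fix data $x_1,\dots,x_n\in\mathbb R^d$. A certificate is a reweighting of the data that is compatible with a given mean and with unit variance.

**Definition 1.** A vector $p\in(0,\infty)^n$ is a *certificate* for $\theta$ if, for every $u\in B^*$,
$$\sum_ip_i\begin{pmatrix}1&\xi_i\\ \xi_i&\xi_i^2\end{pmatrix}\preceq I_2,\qquad\text{where }\xi_i=\langle u,x_i-\theta\rangle.\tag{2}$$
In particular, $\sum_ip_i\le1$.

**Definition 2.** Let $v_i(\theta)=(1,x_i-\theta)\in\mathbb R^{d+1}$, and let $\mathcal N$ be the set of positive semidefinite $(d+1)\times(d+1)$ matrices of trace one. The *evidence function* of the data is
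$$K(\theta)=\max_{N\in\mathcal N}\frac1n\sum_i\log\big(v_i(\theta)^\top Nv_i(\theta)\big).$$

**Lemma 3.** *The evidence function has the following properties.*

*(i) It is nonnegative and 2-Lipschitz in the Euclidean norm.*

*(ii) For every $\theta$, there is $p\in(0,\infty)^n$ with $D(\bar q\|p)=K(\theta)$ and*
$$\sum_ip_i\,v_i(\theta)v_i(\theta)^\top\preceq I.\tag{3}$$

*(iii) If the data are i.i.d. with mean $\theta^*$ and covariance $\Sigma\preceq I$, then*
$$\mathbb E\,e^{nK(\theta^*)}\le\Gamma_n:=e\,(n+1)^{d(d+3)/2}.$$
*If $\tau:=1+\operatorname{tr}\Sigma\le n$, then also $\mathbb E\,e^{nK(\theta^*)}\le\exp(4n^{2/3}\tau^{1/3})$.*

*Proof.* See Appendix A. ∎

Condition (3) implies that $p$ is a certificate for $\theta$ in the Euclidean norm.

### B. Two matrix inequalities

**Lemma 4.** *Let $v_1,\dots,v_n$ be vectors, and write $S(q)=\sum_iq_iv_iv_i^\top$. Let $q\in[0,\infty)^n$ and $p\in(0,\infty)^n$, and suppose that $S(p)\preceq A$ with $A\succ0$. If $w$ is a unit eigenvector for the largest eigenvalue $\lambda>0$ of $S(q)$, then*
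$$\sum_iq_i\langle w,v_i\rangle^2\log\frac{q_i}{p_i}\ \ge\ \lambda\big(\log\lambda-w^\top(\log A)w\big).$$

*Proof.* Fix $t\in(0,1]$. Put $\rho=(1-t)q+tp$ and $B=(1-t)\lambda I+tA$, so that $S(\rho)\preceq B$. With $y=\lambda B^{-1}w$, completing the square gives
$$\frac{q_i^2}{\rho_i}\langle w,v_i\rangle^2\ge2q_i\langle w,v_i\rangle\langle y,v_i\rangle-\rho_i\langle y,v_i\rangle^2.$$
Summing over $i$, we obtain
$$\sum_i\frac{q_i^2}{\rho_i}\langle w,v_i\rangle^2\ge2\lambda\langle w,y\rangle-y^\top By=\lambda^2w^\top B^{-1}w.$$
Subtract $\sum_iq_i\langle w,v_i\rangle^2=\lambda$ from both sides, divide by $t$, and integrate over $(0,1]$. The claim follows from the identity
$$\int_0^1\Big(\frac{a^2}{(1-t)a+tb}-a\Big)\frac{dt}t=a\log\frac ab,$$
applied to each pair $(q_i,p_i)$ on the left and in an eigenbasis of $A$ on the right. ∎

**Lemma 5.** *Suppose that $p$ satisfies (3) at $\theta$. Given $c\in\mathbb R^d$ and $s>0$, define $m$, $r\ge0$, $\kappa$ and $v_i$ by*
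$$m=\theta-c,\qquad\cosh r=\frac{s^2+1+|m|^2}{2s},\qquad\kappa=\frac r{\sinh r},\qquad v_i=\Big(\sqrt s,\frac{x_i-c}{\sqrt s}\Big),\tag{4}$$
*with $\kappa=1$ if $r=0$. Then $\sum_ip_iv_iv_i^\top\preceq A$ for a matrix $A\succ0$ that satisfies*
$$\log A\preceq\kappa\begin{pmatrix}s-\cosh r&m^\top\\ m&(\cosh r-s)I\end{pmatrix}.\tag{5}$$

*Proof.* Applying to (3) the linear map that sends $v_i(\theta)$ to $v_i$ gives the first claim with
$$A=\begin{pmatrix}s&m^\top\\ m&(I+mm^\top)/s\end{pmatrix}.$$
Write $m=|m|u$ with $|u|=1$. The plane spanned by $e_0$ and $(0,u)$ is invariant under both sides of (5). On this plane, $A$ has determinant $1$ and trace $2\cosh r$, so its eigenvalues are $e^{\pm r}$. Hence $\log A=\kappa(A-\cosh r\cdot I)$ there, which is (5) with equality.

On the orthogonal complement, $\log A=-(\log s)I$. Inequality (5) holds there because
$$\kappa(s-\cosh r)=e_0^\top(\log A)e_0\le\log(e_0^\top Ae_0)=\log s.\qquad∎$$

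### C. Channel coding exponents

Let $E^{\rm chan}_M$ be the optimal exponent for sending one of $M$ messages over $P_{Z|W}$. For input symbols or strings $w,w'$, let
$$d_{\rm B}(w,w')=-\log\sum_z\sqrt{P(z|w)P(z|w')}.$$
This distance is additive over coordinates. Shannon, Gallager and Berlekamp [23, Thm. 4] showed that
$$E^{\rm chan}(0):=\lim_{M\to\infty}E^{\rm chan}_M=\max_{P_W}\sum_{w,w'}P_W(w)P_W(w')\,d_{\rm B}(w,w').\tag{6}$$

**Lemma 6.** *Let $E\le E^{\rm chan}(0)$ be finite, and let $\log M=o(k)$. There are $M$ codewords of length $k$ whose pairwise distances $d_{\rm B}$ are at least $kE-o(k)$.*

*Proof.* Draw all symbols independently from a maximizer in (6). Truncate the single-letter distance at a constant $C$ large enough that its mean is still at least $E$. By Hoeffding's inequality, a given pair of codewords has distance below $kE-C\sqrt{k\log M}$ with probability at most $M^{-2}$. A union bound completes the proof. ∎

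## III. Finite-Variance Source and Direct Observations

Our main result is the following.

**Theorem 7 (Direct achievability).** *Fix $n,d\ge1$, $\sigma>0$ and any norm on $\mathbb R^d$. For every $P_X\in\mathcal P_{\rm var}$, the estimator of Section III-A satisfies*
$$\mathbb E\big(1+\|\hat\theta_n-\theta^*\|^2/\sigma^2\big)^{n/2}\le\Gamma_n.$$
*Consequently,*
$$\mathbb P\big(\|\hat\theta_n-\theta^*\|>\epsilon\big)\le\Gamma_n\,\big(1+\epsilon^2/\sigma^2\big)^{-n/2}\qquad\text{for all }\epsilon>0.\tag{7}$$
*For the Euclidean norm, $\Gamma_n$ may be replaced by $\exp(4n^{2/3}\tau^{1/3})$ whenever $\tau:=1+\operatorname{tr}\operatorname{Cov}(X)/\sigma^2\le n$.*

**Remark 8.**

1. Up to a polynomial factor, (7) bounds the tail of $\sqrt n\,\|\hat\theta_n-\theta^*\|/\sigma$ by that of Student's distribution with $n$ degrees of freedom. That one estimator attains this for all $\epsilon$ appears to be new even for $d=1$.
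2. In the Euclidean case, the dimension and the distribution may vary with $n$. The exponent is unchanged as long as $\tau=o(n)$.

A two-point argument shows that the exponent cannot be improved, even by an estimator designed for a single $\epsilon$.

**Corollary 9 (Exact source exponent).** *For $\mathcal P_{\rm var}$, in every dimension and every norm, $E^{\rm src}_\epsilon=\frac12\log(1+\epsilon^2/\sigma^2)$ for all $\epsilon>0$.*

We describe the estimator in Section III-A, prove Theorem 7 in Section III-B, and prove Corollary 9 in Section III-C.

### A. Description of the estimator

**1) Scores.** For a probability vector $q$ on the data, define
$$c(q)=\sum_iq_ix_i,\qquad V(q,u)=\sum_iq_i\langle u,x_i-c(q)\rangle^2,\qquad V(q)=\max_{u\in B^*}V(q,u).$$
When $V(q)>0$, each maximizer $u$ defines a score vector
$$f^u_i=\langle u,x_i-c(q)\rangle^2/V(q).$$
Let $\mathcal F(q)$ be the convex hull of these vectors. Every $f\in\mathcal F(q)$ satisfies $\sum_iq_if_i=1$.

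**2) Reweighting.** If $V(\bar q)\le1$, we output the sample mean. Otherwise, we start at $q(0)=\bar q$ and let the weights evolve according to
$$\dot q_i=q_i(1-f_i),\qquad f\in\mathcal F(q).\tag{8}$$
On $\{V\ge\frac12\}$, the right side is bounded and upper semicontinuous, with compact convex values. An absolutely continuous solution therefore exists for as long as $V\ge1$ [24, Ch. 2], and it remains a positive probability vector. Our analysis applies to every solution, so any measurable choice of solution may be used. We write
$$c_t=c(q(t)),\qquad V_t=V(q(t)),\qquad a_t=\tfrac12\log V_t.$$

**3) Stopping rule.** Define $\psi:[0,\infty)\to[1,\infty)$ by
$$\psi(\log\cosh r)=r\coth r,\qquad\psi(0)=1.$$
This function is strictly increasing and convex (Appendix B). We stop at the first time $T$ at which
$$e^{2T}=\psi(a_T),\tag{9}$$
and output $\hat\theta_n=c_T$. Since $\psi(a_0)>1=\psi(0)$ and $a_t$ is bounded above, $T$ is finite and $V_t>1$ on $[0,T]$.

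### B. Proof of Theorem 7 (Direct achievability)

The next four lemmas are deterministic. Throughout them, $p$ is a certificate for a point $\theta$. The first says that when the weighted variance is small, a small divergence from $p$ forces the weighted mean to be near $\theta$.

**Lemma 10.** *Let $q$ be a probability vector with $V(q)\le e^{2a}$, where $a\ge0$. Put $h=J(\|c(q)-\theta\|)-a$. Then*
$$D(q\|p)\ge a+\psi(a)\tanh h+2(h-\tanh h)_+.$$

*Proof.* Choose $u\in B^*$ with $\langle u,\theta-c(q)\rangle=\|\theta-c(q)\|$. By (2), Lemma 5 applies to the scalar data $\langle u,x_i\rangle$, with center $\langle u,c(q)\rangle$ and $s=e^a$. Here $S(q)=\operatorname{diag}(s,V(q,u)/s)$ has largest eigenvalue $s$, with eigenvector $e_0$. Lemmas 4 and 5 therefore give
$$D(q\|p)\ge a+\kappa(\cosh r-s).$$
By (4), $\cosh r=s(1+e^{2h})/2$, so $1-s/\cosh r=\tanh h$. Hence
$$D(q\|p)\ge a+\psi(b)\tanh h,\qquad\text{where }b=\log\cosh r=a+h+\log\cosh h.$$

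If $h\le0$, then $b\le a$, and the claim follows because $\psi$ is increasing.

If $h>0$, put $H=\log\cosh h\le h$. Then $b\ge a+2H$, and convexity gives
$$\psi(b)-\psi(a)\ge2\big(\psi(H)-\psi(0)\big)=2(h\coth h-1).$$
Multiplying by $\tanh h$ proves the claim. ∎

The next lemma bounds the rate at which (8) changes the divergence.

**Lemma 11.** *If $V(q)>0$ and $f\in\mathcal F(q)$, then*
$$\sum_iq_i(1-f_i)\log\frac{q_i}{p_i}\le2D(q\|p)-\log V(q).$$

*Proof.* By linearity, we may assume that $f=f^u$. With $\xi_i$ as in (2), define weights on *pairs* of samples by
$$\Pi_{ij}=\frac{q_iq_j(\xi_i-\xi_j)^2}{2V(q)}.$$
This is a probability distribution, and both marginals equal $q_i(1+f_i)/2$. By Jensen's inequality,
$$-\sum_iq_i(1+f_i)\log\frac{q_i}{p_i}=\sum_{i,j}\Pi_{ij}\log\frac{p_ip_j}{q_iq_j}\le\log\frac{\frac12\sum_{i,j}p_ip_j(\xi_i-\xi_j)^2}{V(q)}.$$
The last numerator is the determinant of the left side of (2), so it is at most $1$. Adding $2D(q\|p)$ to both sides gives the claim. ∎

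We next show that the weighted mean can move only when the weighted variance falls.

**Lemma 12.** *The function $V_t$ is nonincreasing on $[0,T]$, and*
$$\|c_T-c_t\|^2\le(T-t)(V_t-V_T).$$

*Proof.* Both $q(t)$ and $V_t$ are Lipschitz. Consider an interior time $t$ at which both are differentiable and (8) holds. For every maximizer $u$ at that time, the function $t'\mapsto V_{t'}-V(q(t'),u)$ has a minimum at $t$. Therefore
$$\dot V_t=\frac d{dt}V(q(t),u)=V_t\sum_iq_i(1-f_i)f_i^u.$$
Averaging over the maximizers that make up $f$, we get
$$\dot V_t=V_t\sum_iq_i(1-f_i)f_i=-V_t\sum_iq_i(1-f_i)^2.$$
For any $u\in B^*$, the Cauchy–Schwarz inequality now gives
$$\langle u,\dot c_t\rangle^2=\Big(\sum_iq_i(1-f_i)\langle u,x_i-c_t\rangle\Big)^2\le-\dot V_t.$$
Thus $\|\dot c_t\|^2\le-\dot V_t$ almost everywhere. The claim follows by applying Cauchy–Schwarz to $\int_t^T\|\dot c_{t'}\|\,dt'$. ∎

These three facts combine to give the key estimate.

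**Lemma 13.** *For every $\theta$ and every certificate $p$ for $\theta$,*
$$J\big(\|\hat\theta_n-\theta\|\big)\le D(\bar q\|p).$$

*Proof.* If $V(\bar q)\le1$, apply Lemma 10 with $a=0$, and use $2h-\tanh h\ge h$ for $h\ge0$. Assume from now on that $V(\bar q)>1$, and write
$$D_t=D(q(t)\|p),\qquad h_t=J(\|c_t-\theta\|)-a_t.$$
Lemma 11 gives $\dot D_t\le2D_t-2a_t$. Multiplying by $e^{-2t}$, integrating, and bounding $D_t$ by Lemma 10, we obtain for all $t\in[0,T]$ that
$$D_0\ge\bar a_t+e^{-2t}\big[\psi(a_t)\tanh h_t+2(h_t-\tanh h_t)_+\big],\tag{10}$$
where
$$\bar a_t=\int_0^t2e^{-2t'}a_{t'}\,dt'+e^{-2t}a_t.$$
Since $a_t$ is nonincreasing, $\bar a_t\ge a_t$.

Put $h=h_T$ and $J_*=J(\|c_T-\theta\|)=a_T+h$. We must show that $D_0\ge J_*$. If $h\le0$, then (9) and (10) give $D_0\ge a_T+\tanh h\ge J_*$.

Suppose that $h>0$. We will apply (10) either at time $T$ or at a suitable earlier time. Define
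$$\chi=\tanh h,\qquad\Delta=\tfrac12\log2,\qquad\beta=\sqrt{\Delta\,(e^{-2\chi}-e^{-2h})},\qquad g_t=J_*-a_t.$$
The function $g_t$ is nondecreasing, and $g_T=h$. Let $t$ be the smallest time in $[0,T]$ such that
$$(T-t)\big(e^{-2g_t}-e^{-2h}\big)\le\beta^2.\tag{11}$$
By continuity, equality holds in (11) if $t>0$.

*Case 1: $T-t\le\Delta$.* If $t>0$, equality in (11) forces $g_t\le\chi$. Hence $a_{t'}\ge J_*-\chi$ for $t'<t$, while $a_{t'}\ge J_*-h$ for all $t'\le T$. Whether or not $t>0$, it follows that
$$\bar a_T\ge J_*-\chi-e^{-2t}(h-\chi).$$
We have $e^{-2t}\le2e^{-2T}$ in this case. Therefore (9) and (10) at time $T$ give
$$D_0\ge\bar a_T+\chi+2e^{-2T}(h-\chi)\ge J_*.$$

*Case 2: $T-t>\Delta$.* Now (11) forces $g:=g_t>\chi$. Using $e^{-2h}=\frac{1-\chi}{1+\chi}$ and $1+4\chi^2\ge4\chi$, we have
$$e^{-2\chi}-e^{-2h}\le\frac1{1+2\chi+2\chi^2}-\frac{1-\chi}{1+\chi}=\frac{2\chi^3}{1+3\chi+4\chi^2+2\chi^3}\le\frac27\chi^2.$$
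Thus $\beta\le0.32\chi$. Since $\chi<1$ and $-\log0.68<0.4$, convexity gives $-\log(1-\beta)\le0.4\chi$.

Because $V_t=e^{2J_*-2g_t}$, Lemma 12 and (11) give $\|c_T-c_t\|\le\beta e^{J_*}$. The function $e^{J(m)}=\sqrt{1+m^2}$ is 1-Lipschitz, so $e^{J(\|c_t-\theta\|)}\ge(1-\beta)e^{J_*}$. Consequently,
$$h_t\ge g+\log(1-\beta)\ge0.6\,g.$$

Since $\bar a_t\ge a_t=J_*-g$, it remains to show that the second term on the right of (10) is at least $g$. Note that $\psi(a_t)\ge\psi(a_T)=e^{2T}$, and that $2\tanh0.6>1$. There are three possibilities.

- If $t=0$, then $\psi(a_t)>2$, so the term is at least $2h_t\ge g$.
- If $t>0$ and $g\le1$, the term is at least $e^{2(T-t)}\tanh h_t\ge2\tanh(0.6g)$. This is at least $g$ by concavity.
- If $t>0$ and $g>1$, equality in (11) gives
$$T-t=\Delta\,\frac{e^{-2\chi}-e^{-2h}}{e^{-2g}-e^{-2h}}\ge\Delta e^{2(g-\chi)}\ge\Delta(2g-1).$$
Hence $e^{2(T-t)}\ge2^{2g-1}\ge2g$, and the term is at least $2g\tanh0.6\ge g$. ∎

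We can now prove Theorem 7. Let $\Sigma=\operatorname{Cov}(X)$. Using the pseudoinverse, write $X_i-\theta^*=\Sigma^{1/2}Y_i$ almost surely, where the $Y_i$ are i.i.d. with mean zero and covariance at most $I$. Let $K_Y$ be their evidence function, and let $p$ be given by Lemma 3(ii) at the point $0$.

For $u\in B^*$, we have $\langle u,X_i-\theta^*\rangle=\langle\Sigma^{1/2}u,Y_i\rangle$ and $|\Sigma^{1/2}u|\le1$. Thus $p$ is a certificate for $\theta^*$, and Lemmas 13 and 3(iii) give
$$\mathbb E\big(1+\|\hat\theta_n-\theta^*\|^2\big)^{n/2}\le\mathbb E\,e^{nK_Y(0)}\le\Gamma_n.$$
Markov's inequality yields (7). For the Euclidean norm, we may instead take $Y_i=X_i-\theta^*$ and use the second bound in Lemma 3(iii). ∎

### C. Proof of Corollary 9 (Converse)

This two-point argument is standard (cf. [8]). Fix $\epsilon'>\epsilon$ and a vector $w$ with $\|w\|=1$, and put $R=\sqrt{1+\epsilon'^2}$. Let $P_\pm$ be supported on $\{Rw,-Rw\}$, with mass $\frac12(1\pm\epsilon'/R)$ at $Rw$. Both distributions belong to $\mathcal P_{\rm var}$, and their means are $\pm\epsilon'w$.

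An $\epsilon$-accurate estimate distinguishes $P_+$ from $P_-$. Any achievable exponent is therefore at most their Chernoff information [25, Sec. 11.9], which by symmetry equals
$$-\tfrac12\log(1-\epsilon'^2/R^2)=J(\epsilon').$$
Letting $\epsilon'\downarrow\epsilon$ matches (7). ∎

## IV. Vector Source and Arbitrary Discrete Memoryless Channel

We now turn to relayed observations. In this section, the norm is Euclidean and $d$ is fixed.

**Theorem 14 (Relayed achievability).** *For every $d\ge1$, every DMC and every $\epsilon>0$, the following exponents are achievable:*

*(i) $\min\big\{\frac12\log(1+\epsilon^2/\sigma^2),\ E^{\rm chan}(0)\big\}$ over $\mathcal P_{\rm var}$;*

*(ii) $\min\big\{\epsilon^2/(2\sigma^2),\ E^{\rm chan}(0)\big\}$ over $\mathcal P_{\rm sg}$.*

*If $E^{\rm chan}(0)<\infty$, then one protocol achieves (ii) for all $\epsilon$ simultaneously.*

**Corollary 15 (Exact relayed exponents).** *In both cases, the stated exponent equals $E^*$. It cannot be exceeded even by a teacher who sees all samples in advance.*

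### A. Description of the protocol

We may assume that $E^{\rm chan}(0)>0$. The protocol uses a finite parameter $E\le E^{\rm chan}(0)$. In case (i), $E$ is the claimed exponent. In case (ii), we take $E=E^{\rm chan}(0)$ if this is finite, and $E=\epsilon^2/2$ otherwise.

**1) Block structure.** Let $k=\lfloor\sqrt n\rfloor$ and $L=\lfloor n/k\rfloor-1$. For $j=1,\dots,L$, the teacher describes the $j$-th block of $k$ samples during the $(j+1)$-th block of channel uses.

**2) Teacher strategy.** The teacher reports how strongly each block speaks against each candidate mean. The *profile* of a block is the function $\theta\mapsto\min\{K(\theta),2E\}$. In case (i), $K$ is the evidence function of the block. In case (ii), $K(\theta)=\frac12|\theta-\bar x|^2$, where $\bar x$ is the block average.

All profiles have a common Lipschitz constant. Moreover, each profile equals $2E$ outside a ball whose radius depends only on $E$. In case (i), this follows from Lemmas 3(ii) and 13.

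Put $\eta=1/\log k$, and take a maximal $\eta$-separated subset of $\{|\theta|\le k\}$ as a grid. Call two profiles equivalent if they are below $2E$ at the same grid points, and their values there agree after rounding down to multiples of $\eta$. A profile is below $2E$ at only $O(\eta^{-d})$ grid points, so the number $M$ of equivalence classes satisfies
$$\log M=O\big((\log k)^{d+1}\big).$$
Equivalent profiles differ by $O(\eta)$ on $\{|\theta|\le k\}$.

Choose one representative profile $\alpha$ from each class, and assign it a codeword $\vec W_\alpha$ from Lemma 6. The teacher sends the codeword of the class that it observes.

**3) Student strategy.** For a received block $\vec Z$, define the margins
$$\ell_\alpha=\frac1{2k}\log\frac{P(\vec Z|\vec W_\alpha)}{\max_{\alpha'\ne\alpha}P(\vec Z|\vec W_{\alpha'})}.$$
Let $\hat\alpha$ maximize the likelihood, so that $\ell_{\hat\alpha}\ge0$. The student shrinks the decoded profile towards the constant $E$ according to its reliability:
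$$\phi(\theta)=w\,\hat\alpha(\theta)+(1-w)E,\qquad w=\min\{\ell_{\hat\alpha}/E,1\}.$$
Let $\Phi$ be the average of these functions over the $L$ blocks. It is a convex combination of profiles and the constant $E$. The output is chosen as follows.

- In case (i), $\hat\theta_n$ is the center of a closed ball of radius $\epsilon$ containing $\{\theta:\Phi(\theta)<E\}$.
- In case (ii), $\hat\theta_n$ is a point satisfying $\Phi(\theta)\ge\min\{\frac12|\theta-\hat\theta_n|^2,E\}$ for all $\theta$.

Lemmas 18 and 19 show that such points always exist.

### B. Proof of Theorem 14 (Relayed achievability)

**Lemma 16.** *If $|\theta^*|\le k$, then $\mathbb E\,e^{kL\Phi(\theta^*)}\le e^{o(n)}$, uniformly over the source class.*

*Proof.* Consider one block, with transmitted profile $\alpha$. We first claim that
$$\mathbb E\,e^{k\alpha(\theta^*)}\le e^{o(k)}.$$
Passing to the representative changes the profile at $\theta^*$ by $O(\eta)$, so it suffices to consider the true profile. In case (i), the claim follows from Lemma 3(iii). In case (ii), averaging over a standard Gaussian vector $G$ gives
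$$\mathbb E\,e^{(k-1)K(\theta^*)}=\mathbb E\,e^{\sqrt{k-1}\langle G,\bar X-\theta^*\rangle}\le\mathbb E\,e^{\frac{k-1}{2k}|G|^2}=k^{d/2}.$$
The claim then follows from $k\min\{K,2E\}\le(k-1)K+2E$.

Next, we show that
$$\phi(\theta^*)\le\alpha(\theta^*)+(E-\ell_\alpha)_+.\tag{12}$$
This is immediate if $\hat\alpha=\alpha$. Otherwise $\ell_\alpha\le-\ell_{\hat\alpha}$, and the bound $\hat\alpha\le2E$ gives $\phi(\theta^*)\le E+wE\le E-\ell_\alpha$.

Finally, by Lemma 6,
$$\mathbb E\big[e^{k(E-\ell_\alpha)_+}\,\big|\,\alpha\big]\le1+e^{kE}\sum_{\alpha'\ne\alpha}e^{-d_{\rm B}(\vec W_\alpha,\vec W_{\alpha'})}\le e^{o(k)}.$$
With (12), this gives $\mathbb E\,e^{k\phi(\theta^*)}\le e^{o(k)}$. The lemma follows because the blocks are independent. ∎

The remaining difficulty is geometric, since different candidates may benefit from truncation in different blocks. We need an inequality for weighted averages of $K$ that survives discarding some of the candidates.

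Let $\mathbb H=\mathbb R^d\times(0,\infty)$ be hyperbolic space, with metric $(|dc|^2+ds^2)/s^2$ and distance given by
$$\cosh\operatorname{dist}\big((c,s),(c',s')\big)=\frac{s^2+s'^2+|c-c'|^2}{2ss'}.$$
For finitely many points $\theta_l$ with probability weights $\omega_l$, define
$$F(y)=\tfrac12\sum_l\omega_l\operatorname{dist}\big(y,(\theta_l,1)\big)^2.$$
This function is smooth, and its second derivative along every unit-speed geodesic is at least $1$ [26]. It therefore has a unique minimizer, called the *barycenter*. Every point $y$ lies within distance $\|\nabla F(y)\|_{\mathbb H}$ of the barycenter.

At $y=(c,s)$, let $r_l$ and $\kappa_l$ be given by (4) with $\theta=\theta_l$. In the orthonormal frame $(s\partial_c,s\partial_s)$, differentiation gives
$$\nabla F(c,s)=\sum_l\omega_l\kappa_l\,\big(c-\theta_l,\ s-\cosh r_l\big).\tag{13}$$

**Lemma 17 (Barycenter inequality).** *Let $K$ be the evidence function of any data set, and let $(c,s)$ be the barycenter defined above. Then*
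$$\sum_l\omega_lK(\theta_l)\ge\log s.\tag{14}$$
*In particular, suppose that $|\theta_l-c_0|=\epsilon>0$ for all $l$, and that $|\sum_l\omega_l(\theta_l-c_0)|\le\beta\epsilon$ with $\beta\in[0,1]$. Then*
$$\sum_l\omega_lK(\theta_l)\ge(1-\beta)J(\epsilon).\tag{15}$$

*Proof.* Let $p^{(l)}$ be given by Lemma 3(ii) at $\theta_l$, and form the geometric mean $\bar p_i=\prod_l(p_i^{(l)})^{\omega_l}$. Lemma 5 at $(c,s)$ provides vectors $v_i$, which do not depend on $l$, and matrices $A_l$. Since (13) vanishes, the right sides of (5) average to zero. Hence
$$\sum_l\omega_l\log A_l\preceq0.$$

Let $\lambda$ be the largest eigenvalue of $S(\bar p)$. Apply Lemma 4 to each pair $(\bar p,p^{(l)})$ and average over $l$. The left side vanishes by the definition of $\bar p$, so $0\ge\lambda\log\lambda$, that is, $\lambda\le1$. The top left entry of $S(\bar p)$ then gives $s\sum_i\bar p_i\le1$. Therefore
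$$\sum_l\omega_lK(\theta_l)=D(\bar q\|\bar p)\ge-\log\sum_i\bar p_i\ge\log s.$$

To prove (15), translate so that $c_0=0$. Write $\epsilon=\sinh r$ and $R=\cosh r=e^{J(\epsilon)}$. At the point $(0,R)$, all $r_l$ equal $r$, so the gradient (13) has length at most $\beta r$. The barycenter is thus within distance $\beta r$ of $(0,R)$.

At the barycenter, let $\nu_l$ be probability weights proportional to $\omega_l\kappa_l$. The vanishing of (13) says that
$$c=\sum_l\nu_l\theta_l,\qquad s^2=1+\sum_l\nu_l|\theta_l-c|^2=R^2-|c|^2.$$
It follows that $R/s=\cosh\operatorname{dist}((0,R),(c,s))\le\cosh(\beta r)$. By convexity of $\log\cosh$,
$$\log s\ge\log\cosh r-\log\cosh(\beta r)\ge(1-\beta)J(\epsilon).\qquad∎$$

**Lemma 18.** *In case (i), the set $\{\Phi<E\}$ is contained in a closed ball of radius $\epsilon$.*

*Proof.* Suppose not. By compactness, some finite subset has a smallest enclosing ball of radius $\epsilon'>\epsilon$. Its center $c_0$ is a convex combination $\sum_l\omega_l\theta_l$ of points of the subset that lie on its boundary.

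We claim that every profile $\alpha=\min\{K,2E\}$ satisfies $\sum_l\omega_l\alpha(\theta_l)\ge E$. Let $\pi$ be the total weight of the points with $K(\theta_l)\ge2E$. The claim is clear if $\pi\ge\frac12$.

Otherwise, the sum of $\omega_l(\theta_l-c_0)$ over the remaining points has length at most $\pi\epsilon'$. After normalizing their weights, we apply (15) with $\beta=\pi/(1-\pi)$. Since $E\le J(\epsilon')$, this gives
$$\sum_l\omega_l\alpha(\theta_l)\ge2\pi E+(1-2\pi)J(\epsilon')\ge E.$$
Taking convex combinations gives $\sum_l\omega_l\Phi(\theta_l)\ge E$. This contradicts $\Phi(\theta_l)<E$ for all $l$. ∎

**Lemma 19.** *In case (ii), there is a point $c$ such that $\Phi(\theta)\ge\min\{\frac12|\theta-c|^2,E\}$ for all $\theta$.*

*Proof.* Take finitely many points $\theta_l$ with $\Phi(\theta_l)<E$. Take $\zeta>0$ small enough that $\Phi(\theta_l)+\zeta\le E$ for all $l$. By compactness of closed balls, it suffices to prove that
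$$\lambda:=\min_c\max_l\frac{|\theta_l-c|^2/2}{\Phi(\theta_l)+\zeta}\le1.$$

Suppose that $\lambda>1$. The minimizer $c$ is a convex combination $\sum_l\omega_l\theta_l$ of points attaining the maximum. For these points,
$$Q_l:=\tfrac12|\theta_l-c|^2=\lambda(\Phi(\theta_l)+\zeta)\le\lambda E.$$

Consider a profile $\alpha$ with center $\bar x=c+ru$, where $|u|=1$ and $r\ge0$. The numbers $y_l=\langle u,\theta_l-c\rangle$ have weighted mean zero and lie in $[-b,b]$, where $b=\sqrt{2\lambda E}$. With $H(y)=\min\{r^2/2-ry,\lambda E\}$, we have
$$\lambda\alpha(\theta_l)\ge\min\{Q_l+r^2/2-ry_l,\ 2\lambda E\}\ge Q_l+H(y_l).$$

The function $H$ is concave, and it is at least $-\lambda E$ on $[-b,b]$. Moreover, $H(b)+H(-b)\ge0$, because either one term equals $\lambda E$ or the sum equals $r^2$. Bounding $H$ below by its chord gives $\sum_l\omega_lH(y_l)\ge0$.

Thus $\lambda\sum_l\omega_l\alpha(\theta_l)\ge\sum_l\omega_lQ_l$. The same holds with the constant $E$ in place of $\alpha$, and hence with $\Phi$. This contradicts $Q_l=\lambda(\Phi(\theta_l)+\zeta)$. ∎

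To finish the proof of Theorem 14, let $E'$ be the claimed exponent. In both cases, the student's rule ensures that $|\hat\theta_n-\theta^*|>\epsilon$ implies $\Phi(\theta^*)\ge E'$. Any fixed $\theta^*$ satisfies $|\theta^*|\le k$ for large $n$, and $kL=n-o(n)$. By Lemma 16 and Markov's inequality, the error probability is at most $e^{-nE'+o(n)}$. ∎

### C. Proof of Corollary 15 (Converse)

We follow the converse argument of [1]. An observer of the samples can simulate the teacher and the channel, so $E^*\le E^{\rm src}_\epsilon$. In case (i), this bound is given by Corollary 9. In case (ii), testing two Gaussians whose means are slightly more than $2\epsilon$ apart gives $E^{\rm src}_\epsilon\le\epsilon^2/2$.

For every $M$, both classes contain $M$ point masses at pairwise distances greater than $2\epsilon$. Restricted to these sources, any protocol is a channel code with $M$ messages. Hence $E^*\le E^{\rm chan}_M$, and (6) gives $E^*\le E^{\rm chan}(0)$. Neither bound uses causality. ∎

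## V. Further Extensions and Discussion

### A. Other norms in the relayed model

Suppose that $\operatorname{Cov}(X)\preceq\Sigma$ for a known $\Sigma\succ0$, and let the norm be arbitrary. Put $\sigma=\max_{|y|=1}\|\Sigma^{1/2}y\|$. Applying Theorem 14 to $\Sigma^{-1/2}X$ with accuracy $\epsilon/\sigma$ achieves the exponent in part (i). The converse also carries over, with the two-point distributions placed along $\Sigma^{1/2}y$ for a maximizing $y$.

### B. Bounded means

The guarantee of Theorem 14 is uniform over $|\theta^*|\le\lfloor\sqrt n\rfloor$. As observed in [1], no guarantee can be uniform over all of $\mathbb R^d$.

Suppose instead that the mean is known to lie in $[0,1]^d$, and that $\epsilon<\frac12$. Achievability is unchanged. The converse holds with $E^{\rm chan}_{2^d}$ in place of $E^{\rm chan}(0)$, using the vertices of the cube. Our exponents therefore remain exact when the source term attains the minimum. Otherwise, the gap between the two bounds vanishes as $d\to\infty$.

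### C. Computational complexity

For a given $\epsilon$, a discrete version of (8) with a simpler stopping rule is enough. Let
$$E=J(\epsilon),\qquad w_0=\big(2(E+2)n^2\big)^{-2},\qquad\gamma=w_0/n.$$
Starting from $q=\bar q$, repeat the first applicable step:

1. If some positive weight is below $w_0$, set it to zero and renormalize.
2. If $V(q)\le e^{2E}$, output $c(q)$.
3. Choose a maximizer $u$, and replace each $q_i$ by $q_i(1+\gamma(1-f_i^u))$.

If Step 3 has been performed more than $nE/\gamma$ times, stop with an arbitrary output.

**Theorem 20.** *For the given $\epsilon$, this algorithm satisfies the tail bounds of Theorem 7 with an additional factor $e^2$. Its number of iterations is polynomial in $n$ and $E$. For the Euclidean norm, each iteration needs one top-eigenvector computation and $O(nd^2)$ arithmetic operations.*

*Proof.* Let $p$ be the certificate for $\theta^*$ used in the proof of Theorem 7, and write $D=D(q\|p)\ge0$. Except with probability $e^2\Gamma_ne^{-nE}$, we initially have $D\le E-2/n$. The dimension-free bound can be used here in the same way. We show that $D\le E-1/n$ is then maintained.

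If Step 1 deletes a weight $w$ at index $i$, the new divergence $D'$ satisfies
$$D=(1-w)D'-H_2(w)+w\log(1/p_i),$$
where $H_2(w)\le2\sqrt w$ is the binary entropy. Since $p_i\le1$, we get
$$D'-D\le\frac{wE+H_2(w)}{1-w}\le2(E+2)\sqrt{w_0}=n^{-2}.$$
There are fewer than $n$ deletions, so together they add less than $1/n$.

In Step 3, we have $f_i^u\le1/w_0$ on the support of $q$. The new vector $q'$ is therefore a probability vector, and
$$D(q'\|q)\le\gamma^2\sum_iq_i(1-f_i^u)^2\le\gamma^2/w_0=\gamma/n.$$
Lemma 11 then gives
$$D'-D\le\gamma\big(2D-\log V(q)\big)+\gamma/n\le-\gamma/n.$$
This proves the invariant, and shows that Step 3 occurs at most $nE/\gamma$ times.

The algorithm therefore stops at Step 2. Lemma 10 with $a=E$ and $D\le E$ forces $h\le0$, which means that $\|c(q)-\theta^*\|\le\epsilon$. ∎

We make no efficiency claim for the continuous-time estimator or for the relayed protocol.

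## VI. Conclusion

Under a variance bound alone, the optimal large deviations exponent for mean estimation depends on neither the dimension nor the norm, and one estimator attains it at every accuracy. Under Euclidean error and with unrestricted means, a causal relay only caps this exponent at the zero-rate exponent of the channel.

The following questions are not answered here:

1. For $d\ge2$, can the same exponent be attained when only the ratio $\epsilon/\sigma$ is specified and $\sigma$ is unknown?
2. Can the finite-variance relayed protocol be made independent of $\epsilon$?
3. Is the exponent still independent of the dimension when only a moment of order less than two is bounded?

## Appendix

### A. Proof of Lemma 3 (Properties of the evidence function)

(i) Taking $N=e_0e_0^\top$ gives $K\ge0$. We have $v_i(\theta)=Bv_i(\theta')$ for a matrix $B$ of operator norm at most $1+|\theta-\theta'|$. Hence $\operatorname{tr}(B^\top NB)\le e^{2|\theta-\theta'|}$ for $N\in\mathcal N$. Normalizing $B^\top NB$ gives $K(\theta)\le K(\theta')+2|\theta-\theta'|$.

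(ii) Let $N^*$ be a maximizer, abbreviate $v_i=v_i(\theta)$, and put $p_i=1/(n\,v_i^\top N^*v_i)$. Then $D(\bar q\|p)=K(\theta)$. First-order optimality gives
$$\sum_ip_iv_i^\top Nv_i\le\sum_ip_iv_i^\top N^*v_i=1\qquad\text{for all }N\in\mathcal N.$$
Taking $N$ of rank one yields (3).

(iii) Write $v_i=v_i(\theta^*)$ and $C=\mathbb E\,v_iv_i^\top=\operatorname{diag}(1,\Sigma)\preceq I$. The convex set $\mathcal N$ has dimension $m=d(d+3)/2$. Let $U$ be the average of $\prod_iv_i^\top Nv_i$ over uniformly distributed $N\in\mathcal N$. Then $\mathbb EU\le1$.

The subset $\frac n{n+1}N^*+\frac1{n+1}\mathcal N$ has relative volume $(n+1)^{-m}$. On this subset, the product is at least $(1+1/n)^{-n}e^{nK(\theta^*)}$. Thus $e^{nK(\theta^*)}\le\Gamma_nU$, which proves the first bound.

For the second bound, fix an integer $k\ge1$ and a number $\gamma>0$. Under $\nu_0$, let $G_1,\dots,G_k$ be independent centered Gaussian vectors with covariance $\gamma I$. Under $\nu$, let their covariance be $N^*+\gamma I$. Define
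$$U'=\mathbb E_{\nu_0}\prod_{i=1}^n\frac{\frac1k\sum_l\langle G_l,v_i\rangle^2}{\frac1k\sum_lG_l^\top CG_l},$$
so that $\mathbb EU'=1$. We use three estimates:

- The relative entropy satisfies $D(\nu\|\nu_0)=\frac k2\big(\frac1\gamma-\log\det(I+N^*/\gamma)\big)\le\frac k{2\gamma}$.
- Under $\nu$, the $i$-th numerator is $v_i^\top(N^*+\gamma I)v_i$ times a $\chi^2_k/k$ variable. Its expected logarithm is at least $\log(v_i^\top N^*v_i)-2/k$, since the digamma function at $x$ is at least $\log x-1/x$.
- By Jensen's inequality, the expected logarithm of the denominator is at most $\log(1+\gamma\tau)\le\gamma\tau$.

The variational inequality $\log\mathbb E_{\nu_0}e^F\ge\mathbb E_\nu F-D(\nu\|\nu_0)$ now gives
$$nK(\theta^*)\le\log U'+\frac{2n}k+n\gamma\tau+\frac k{2\gamma}.$$
Take $k=\lceil(n/\tau)^{1/3}\rceil$ and $\gamma=\sqrt{k/(2n\tau)}$. The last three terms sum to $2n/k+\sqrt{2kn\tau}\le4n^{2/3}\tau^{1/3}$. Exponentiating and taking expectations completes the proof. ∎

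### B. Monotonicity and convexity of $\psi$

At $b=\log\cosh r$, differentiation gives
$$\psi'(b)=1-\frac{r\cosh r-\sinh r}{\sinh^3r}.$$
The numerator and denominator of this fraction vanish at $r=0$. The ratio of their derivatives is $2r/(3\sinh2r)$, which decreases from $\frac13$. The fraction is a weighted average of this ratio over $[0,r]$, so it also decreases from $\frac13$. Hence $\psi'$ increases from $\frac23$. ∎

## References

[1] Y. H. Ling, Z. Yang, and J. Scarlett, "Statistical mean estimation with coded relayed observations," arXiv:2505.09098, 2025.

[2] O. Catoni, "Challenging the empirical mean and empirical variance: A deviation study," *Ann. Inst. H. Poincaré Probab. Statist.*, 2012.

[3] J. C. H. Lee and P. Valiant, "Optimal sub-Gaussian mean estimation in $\mathbb R$," *FOCS*, 2021.

[4] G. Lugosi and S. Mendelson, "Sub-Gaussian estimators of the mean of a random vector," *Ann. Statist.*, 2019.

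[5] S. B. Hopkins, "Mean estimation with sub-Gaussian rates in polynomial time," *Ann. Statist.*, 2020.

[6] S. Gupta, S. B. Hopkins, and E. Price, "Beyond Catoni: Sharper rates for heavy-tailed and robust mean estimation," *COLT*, 2024.

[7] B. Rubtsov, "Unknown-scale sharp mean estimation under finite covariance," arXiv:2612.09049, 2026.

[8] R. Degenne and T. Mathieu, "Information lower bounds for robust mean estimation," arXiv:2403.01892, 2024.

[9] B. P. G. van Parys and B. Zwart, "Optimal estimators for heavy-tailed mean estimation via convex analysis," arXiv:2606.27899, 2026.

[10] L. Devroye, M. Lerasle, G. Lugosi, and R. I. Oliveira, "Sub-Gaussian mean estimators," *Ann. Statist.*, 2016.

[11] W. Huleihel, Y. Polyanskiy, and O. Shayevitz, "Relaying one bit across a tandem of binary-symmetric channels," *ISIT*, 2019.

[12] V. Jog and P.-L. Loh, "Teaching and learning in uncertainty," *IEEE Trans. Inf. Theory*, 2021.

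[13] Y. H. Ling and J. Scarlett, "Optimal rates of teaching and learning under uncertainty," *IEEE Trans. Inf. Theory*, 2021.

[14] I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra, and A. Stewart, "Robust estimators in high dimensions without the computational intractability," *FOCS*, 2016.

[15] I. Diakonikolas, D. Kane, and A. Pensia, "Outlier robust mean estimation with subgaussian rates via stability," *NeurIPS*, 2020.

[16] A. B. Owen, *Empirical Likelihood*. Chapman & Hall/CRC, 2001.

[17] A. Blum and A. Kalai, "Universal portfolios with and without transaction costs," *Machine Learning*, 1999.

[18] O. Catoni and I. Giulini, "Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression," arXiv:1712.02747, 2017.

[19] T. Nishiyama and I. Sason, "On relations between the relative entropy and $\chi^2$-divergence, generalizations and applications," *Entropy*, 2020.

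[20] Y. Lim and M. Pálfia, "Matrix power means and the Karcher mean," *J. Funct. Anal.*, 2012.

[21] T. Yamazaki, "The Riemannian mean and matrix inequalities related to the Ando–Hiai inequality and chaotic order," *Operators and Matrices*, 2012.

[22] G. D. Forney, "Generalized minimum distance decoding," *IEEE Trans. Inf. Theory*, 1966.

[23] C. E. Shannon, R. G. Gallager, and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels. II," *Information and Control*, 1967.

[24] J.-P. Aubin and A. Cellina, *Differential Inclusions*. Springer, 1984.

[25] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

[26] H. Karcher, "Riemannian center of mass and mollifier smoothing," *Comm. Pure Appl. Math.*, 1977.
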